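\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}

\begin{document}

\title{A short proof of weak malnormality for visual splittings of Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the criterion of Charney, Martin and Morris-Wright for
the weak malnormality of the edge group in a visual splitting of an irreducible
Artin group. It rests on a convexity property of the coordinates of roots, and it
produces an explicit conjugating element.

In a separate section, we show by equally elementary means that their hypothesis
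on intersections can be dropped, and that the conclusion holds for every proper
parabolic subgroup.
\end{abstract}

\section{Introduction}

\paragraph{Background and motivation.}
A subgroup $H$ of a group $G$ is \textit{weakly malnormal} if $H\cap gHg^{-1}$ is
finite for some $g\in G$. By work of Minasyan--Osin \cite{MO}, a non-trivial
amalgam over such a subgroup is acylindrically hyperbolic unless it is virtually
cyclic. Every Artin group whose presentation graph is not complete is an amalgam
over a standard parabolic subgroup, so one would like to know when this subgroup
is weakly malnormal.

For irreducible Artin groups, Charney--Martin--Morris-Wright \cite{CMMW} showed
that this is the case as soon as conjugates of the edge group intersect in
parabolic subgroups. They lengthen a geodesic of the Bass--Serre tree until its
stabiliser is trivial. To make the stabiliser decrease, they classify the normal
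parabolic subgroups, using van der Lek's intersection theorem \cite{VdL} and the
embedding of the Artin monoid \cite{Paris}. To make the process stop, they bound
the length of chains of parabolic subgroups, using a theorem of Blufstein--Paris
\cite{BP}.

Two later papers dispense with the hypothesis on intersections. Kato--Oguni
\cite{KO} obtain acylindrical hyperbolicity by constructing a WPD contracting
element for an action on a CAT(0) cube complex, with the help of a theorem of
Godelle \cite{Godelle}. A recent preprint of OpenAI \cite{OpenAI} uses a
categorical action to prove that all intersections of parabolic subgroups are
parabolic, and then applies the criterion of \cite{CMMW}.

\paragraph{Statement of results.}
Our purpose is to give a simpler proof of the main theorem of \cite{CMMW}:

\begin{ThmA}
Consider a visual splitting $A_\G=A_{\G_1}*_{A_\Omega}A_{\G_2}$ of an irreducible
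Artin group, and suppose that any two conjugates of $A_\Omega$ intersect in a
parabolic subgroup. Then $A_\Omega$ is weakly malnormal in $A_\G$, and $A_\G$ is
acylindrically hyperbolic.
\end{ThmA}

We show that $A_\Omega$ intersects trivially its conjugate by $c^{n-1}$, where $c$
is the product of the $n$ standard generators in a suitable order. Otherwise, the
intersection would contain a conjugate of a generator, giving a root $\beta$ such
that $\beta$ and $c^{n-1}\beta$ are both supported in $\Omega$. But as one
iterates $c$, the coordinates of a root at two generators with label $\infty$
form, in absolute value, a convex sequence. If it vanishes at both ends then it
vanishes throughout, and the zeros spread to all the other coordinates.

The only input to this proof of weak malnormality is the textbook fact that every
root is positive or negative. It uses no tree, and none of the results of
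\cite{VdL,Paris,BP,Godelle}. As in \cite{CMMW}, acylindrical hyperbolicity then
follows from \cite{MO}.

The same computation also recovers the following unconditional statement, which
appears in \cite{OpenAI} and contains the main theorem of \cite{KO}:

\begin{ThmB}
Let $A_\G$ be an irreducible Artin group with $\G$ not complete. Then every proper
parabolic subgroup intersects one of its conjugates trivially, and $A_\G$ is
acylindrically hyperbolic.
\end{ThmB}

Thus the statements are known, and our contribution is the convexity argument.
Following a root under the powers of a Coxeter element is a classical technique
\cite{BGP}; see \cite{Speyer,CF} for the behaviour of these powers in infinite
Coxeter groups. The spreading of zeros is a numerical analogue of the lemma used
in \cite{KO} to remove generators from an intersection of parabolic subgroups. For
Theorem~B we also use the known retraction onto a standard parabolic subgroup
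\cite{GP,CP,BP,Godelle,DGM}, and we prove the part of it that we need.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} contains the
entire proof of Theorem~A. Section~\ref{sec:WM}, which is not needed for
Theorem~A, proves Theorem~B.

\section{Preliminaries on Artin groups}\label{sec:prelim}

\subsection{Parabolic subgroups and visual splittings}

Let $\G$ be a finite simplicial graph with vertex set $S$, in which each edge
$\{s,t\}$ carries an integer $m_{st}\geq 2$. For distinct non-adjacent vertices,
set $m_{st}=\infty$. The \textit{Artin group} $A_\G$ is generated by $S$, with one
\textit{braid relation} $sts\cdots=tst\cdots$ for each edge, both sides having
$m_{st}$ letters. It is \textit{irreducible} if its \textit{Dynkin diagram}, the
graph on $S$ joining distinct $s,t$ whenever $m_{st}\neq2$, is connected.

For $X\subseteq S$, we write $A_X$ for the subgroup generated by $X$, and we
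identify induced subgraphs with their vertex sets. The conjugates of the subgroups
$A_X$ are the \textit{parabolic subgroups}. If $\G$ is the union of two proper
induced subgraphs $\G_1,\G_2$ with intersection $\Omega$, the resulting
decomposition $A_\G=A_{\G_1}*_{A_\Omega}A_{\G_2}$ is called a \textit{visual
splitting}. In this case $\G_1-\Omega$ and $\G_2-\Omega$ are non-empty, and
$m_{st}=\infty$ for $s$ in the former and $t$ in the latter. A visual splitting
exists whenever $\G$ is not complete.

\subsection{Roots}

For $s\neq t$, put $\lambda_{st}=2\cos(\pi/m_{st})$. This number is $0$ if
$m_{st}=2$, is at least $1$ otherwise, and equals $2$ if $m_{st}=\infty$. Let $V$
be the real vector space with basis $(\alpha_s)_{s\in S}$, and write $v_s$ for the
coordinates of $v\in V$. Let $B$ be the symmetric bilinear form with
$B(\alpha_s,\alpha_s)=1$ and $B(\alpha_s,\alpha_t)=-\lambda_{st}/2$. The group
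$A_\G$ acts on $V$, preserving $B$, through the reflection representation of its
Coxeter group: $sv=v-2B(v,\alpha_s)\alpha_s$ \cite[\S5.3]{Humphreys}. In other
words, \textit{$s$ changes only the $s$-coordinate}, according to the rule
\[
 v_s+(sv)_s=\sum_{t\neq s}\lambda_{st}v_t .
\]

A \textit{root} is a vector $g\alpha_s$ with $g\in A_\G$ and $s\in S$. Every root
is \textit{positive} or \textit{negative}, meaning that its coordinates are all
$\geq0$ or all $\leq0$ \cite[\S5.4]{Humphreys}. For a root $\beta$ there is
therefore no cancellation in the sum above, and the triangle inequality gives
\begin{equation}\label{eq:basic}
 |\beta_s|+|(s\beta)_s|\ \geq\ \sum_{t\neq s}\lambda_{st}|\beta_t| .
\end{equation}

\section{Visual splittings and acylindrical hyperbolicity}\label{sec:main}

In this section we prove Theorem~A. Its second conclusion will follow from the
first by the following result.

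\begin{theorem}[Minasyan--Osin \cite{MO}]\label{thm:MO}
Let $G=G_1*_CG_2$ with $G_1\neq C\neq G_2$. If $C$ is weakly malnormal in $G$ and
$G$ is not virtually cyclic, then $G$ is acylindrically hyperbolic.
\end{theorem}

\subsection{A convexity lemma}\label{sec:convex}

Let $A_\G$ be irreducible, and let $s_1,s_2$ be generators with
$m_{s_1s_2}=\infty$. Since the Dynkin diagram is connected, we can list the other
generators as $s_3,\dots,s_n$ so that every $s_j$ with $j\geq2$ is joined in this
diagram to some $s_i$ with $i<j$. In subscripts, we abbreviate $s_i$ to $i$. Set
\[
 c=s_n\cdots s_2s_1 .
\]

\begin{lemma}\label{lem:convex}
Let $\beta$ be a root, and put $x_i(k)=|(c^k\beta)_i|$. Then:
\begin{itemize}
\item[(a)] the sequence $x_1(0),\,x_2(0),\,x_1(1),\,x_2(1),\,\dots$ is convex;
\item[(b)] $x_1(0)$ and $x_1(n-1)$ are not both zero.
\end{itemize}
\end{lemma}

\begin{proof}
The root $s_{i-1}\cdots s_1c^k\beta$ agrees with $c^{k+1}\beta$ in the coordinates
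$j<i$, and with $c^k\beta$ in the others. Applying \eqref{eq:basic} to this root
and to $s_i$ gives
\begin{equation}\label{eq:step}
 x_i(k)+x_i(k+1)\ \geq\ \sum_{j<i}\lambda_{ij}\,x_j(k+1)+\sum_{j>i}\lambda_{ij}\,x_j(k).
\end{equation}
As $\lambda_{12}=2$, we get $x_1(k)+x_1(k+1)\geq2x_2(k)$ and
$x_2(k)+x_2(k+1)\geq2x_1(k+1)$, which is (a).

Suppose that $x_1(0)=x_1(n-1)=0$. We show by induction on $j$ that
\[
 x_j(k)=0\quad\text{for }0\leq k\leq n-j .
\]
For $j=1$ this follows from (a), since a non-negative convex sequence vanishes
between any two of its zeros. For $j\geq2$, choose $i<j$ with $\lambda_{ij}>0$. If
$0\leq k\leq n-j$, then $k+1\leq n-i$, so the left-hand side of \eqref{eq:step} is
zero and hence $x_j(k)=0$. This completes the induction. Taking $k=0$ gives
$\beta=0$, which is not a root.
\end{proof}

\subsection{The acylindrical hyperbolicity criterion}

\begin{proof}[Proof of Theorem~A]
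Choose $s_1\in\G_1-\Omega$ and $s_2\in\G_2-\Omega$, define $c$ as above, and let
$g=c^{n-1}$. Suppose that $A_\Omega\cap g^{-1}A_\Omega g$ is non-trivial. Being
parabolic, it contains a conjugate $r=hsh^{-1}$ of a generator. Now $r$ sends the
root $\beta=h\alpha_s$ to $-\beta$, and $grg^{-1}$ sends $g\beta$ to $-g\beta$.
Both elements lie in $A_\Omega$, which does not change the first coordinate of any
vector. Hence $\beta_1=(g\beta)_1=0$, contradicting Lemma~\ref{lem:convex}(b).
Thus $A_\Omega\cap g^{-1}A_\Omega g=\{1\}$, and $A_\Omega$ is weakly malnormal.

It remains to check the other hypotheses of Theorem~\ref{thm:MO}. For $i=1,2$ we
have $s_i\in A_{\G_i}-A_\Omega$, since $s_i$ changes the $i$-th coordinate of
$\alpha_i$. So the amalgam is non-trivial, and the cyclically reduced element
$s_1s_2^{-1}$ has infinite order. This element lies in the kernel of the
epimorphism $A_\G\to\Z$ sending each generator to $1$. A group mapping onto $\Z$
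with infinite kernel is not virtually cyclic, so $A_\G$ is acylindrically
hyperbolic.
\end{proof}

\section{Weak malnormality of all proper parabolic subgroups}\label{sec:WM}

We now turn to Theorem~B. For $X\subseteq S$, let $V_X$ be the span of
$\{\alpha_x:x\in X\}$. This subspace is invariant under $A_X$.

\subsection{Removing the hypothesis on intersections}

The next proposition is not new: it follows from the product formulas of
Digne--Godelle--Michel \cite{DGM} for the retraction $A_\G\to A_X$, see also
\cite{Godelle}. For completeness we include a proof, in which their construction
is written as a group action.

\begin{proposition}\label{prop:lift}
Let $X\subseteq S$ and $g\in A_\G$. If $V_X\cap gV_X$ contains no root, then
$A_X\cap gA_Xg^{-1}=\{1\}$.
\end{proposition}

\begin{proof}
Let $W$ be the image of $A_\G$ in $GL(V)$, and write $\bar a$ for the image of
$a$. Let $D$ be the set of $d\in W$ such that $d\alpha_x$ is positive for all
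$x\in X$. For $s\in S$ and $(d,a)\in D\times A_X$, define
\[
 s\cdot(d,a)=
 \left\{\begin{array}{lll}
  (d,\,xa) & \text{if $d\alpha_x=\alpha_s$ for some $x\in X$,} & \quad\text{(I)}\\[2pt]
  (\bar sd,\,a) & \text{otherwise.} & \quad\text{(II)}
 \end{array}\right.
\]
Roots satisfy $B(\beta,\beta)=1$, so a positive root other than $\alpha_s$ has a
positive coordinate away from $s$. Hence $s$ permutes these roots. It follows that
each rule permutes the pairs to which it applies, so $s$ permutes $D\times A_X$.
We make two observations.
\begin{itemize}
\item[(i)] \textit{Rule (I) applies if and only if $\alpha_s\in dV_X$.} Indeed,
suppose that $\alpha_s=\sum_{x\in X}\mu_x\,d\alpha_x$. The $\mu_x$ are coordinates
of the root $d^{-1}\alpha_s$, and the $d\alpha_x$ are positive, so there is no
cancellation in this sum. Thus $d\alpha_x=\alpha_s$ whenever $\mu_x\neq0$. The
converse is clear.
\item[(ii)] \textit{If $s\cdot(d,a)=(e,b)$, then $e\bar b=\bar sd\bar a$, and so
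$eV_X=sdV_X$.} This is clear for (II). For (I), the equality $d\alpha_x=\alpha_s$
gives $d\bar x=\bar sd$.
\end{itemize}

\textbf{Claim.} These permutations define an action of $A_\G$.

\medskip

Let $m=m_{st}<\infty$, let $r_1,\dots,r_m$ be one of the two alternating sequences
in $s$ and $t$, and apply its terms in this order to $(d,a)$. We must show that
both sequences give the same pair. By (ii), it suffices to compare second
components.

By (i) and (ii), rule (I) is used at step $k$ exactly when
$\theta_k=r_1\cdots r_{k-1}\alpha_{r_k}$ lies in $dV_X$. In the Euclidean plane
spanned by $\alpha_s$ and $\alpha_t$, the unit vectors $\theta_1,\dots,\theta_m$
run from $\alpha_{r_1}$ to $\alpha_{r_2}$ in steps of angle $\pi/m$. So no two are
proportional, and the set they form is the same for both sequences. There are
three cases.
\begin{itemize}
\item None of them lies in $dV_X$. Then both sequences give $a$.
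\item Exactly one of them, $\theta$, lies in $dV_X$. Then (I) is used once, at the
step $k$ with $\theta_k=\theta$. The first component at that moment is
$\bar r_{k-1}\cdots\bar r_1d$, so the letter $x$ used is determined by
$d\alpha_x=\theta$. Both sequences give $xa$.
\item At least two of them lie in $dV_X$. Then $dV_X$ contains the plane, so by
(i) we have $\alpha_s=d\alpha_x$ and $\alpha_t=d\alpha_y$ with $x,y\in X$. Since
$d$ preserves $B$, we have $m_{xy}=m$. Only (I) is used, and the two results agree
by the braid relation between $x$ and $y$.
\end{itemize}
The claim follows.

\medskip

Now suppose that $gh=h'g$ with $h,h'\in A_X$, and write $g\cdot(1,1)=(d,a)$. We
have $h\cdot(1,1)=(1,h)$, and the action commutes with right multiplication on the
second component. Hence $gh\cdot(1,1)=(d,ah)$.

On the other hand, for $f\in A_X$ and $x\in X$ we have $\alpha_x\notin fgV_X$, as
otherwise $f^{-1}\alpha_x$ would be a root in $V_X\cap gV_X$. By (i) and (ii), $x$
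acts on $fg\cdot(1,1)$ by rule (II). So the second component is constant on the
$A_X$-orbit of $(d,a)$. This orbit contains $h'g\cdot(1,1)=(d,ah)$, and therefore
$h=1$.
\end{proof}

Together with Lemma~\ref{lem:convex}(b), this already shows that Theorem~A holds
without its hypothesis on intersections, with the same element $c^{n-1}$.

\subsection{From the edge group to other parabolic subgroups}

To treat a parabolic subgroup that may contain both $s_1$ and $s_2$, we apply
\eqref{eq:basic} along a path of the Dynkin diagram.

\begin{proof}[Proof of Theorem~B]
For the first assertion, it is enough to consider $A_X$ with $X=S-\{r\}$. Fix two
generators with label $\infty$, and a shortest path $r=r_0,\dots,r_p$ in the
Dynkin diagram from $r$ to this pair. Name the two generators so that $r_p=s_2$,
and put $r_{p+1}=s_1$. Then $r_0,\dots,r_{p+1}$ are distinct. Define $c$ as in
Section~\ref{sec:convex}, and let $u=r_p\cdots r_0$.

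\medskip

\textbf{Claim.} Every root $\gamma\in uV_X$ satisfies $|\gamma_2|\geq2|\gamma_1|$,
and every root $\delta\in s_1uV_X$ satisfies $|\delta_2|\leq|\delta_1|$.

\medskip

Write $\gamma=u\beta$, and put $y_j=|\beta_{r_j}|$, $z_j=|\gamma_{r_j}|$ and
$z_{-1}=0$. Applying \eqref{eq:basic} to the root $r_{j-1}\cdots r_0\beta$ and to
$r_j$ gives
\[
 y_j+z_j\ \geq\ z_{j-1}+\lambda_{r_jr_{j+1}}\,y_{j+1}\qquad(0\leq j\leq p).
\]
Since $y_0=0$, induction yields
$z_j\geq\lambda_{r_jr_{j+1}}y_{j+1}\geq y_{j+1}$. For $j=p$ we obtain
$|\gamma_2|\geq2|\beta_1|=2|\gamma_1|$. If $\delta=s_1\gamma$, then
\eqref{eq:basic} gives
$|\delta_1|\geq2|\gamma_2|-|\gamma_1|\geq|\gamma_2|=|\delta_2|$. The claim
follows.

\medskip

Suppose that some root $\gamma\in uV_X$ has $c^{n-1}\gamma\in s_1uV_X$, and apply
Lemma~\ref{lem:convex} to $\gamma$. By the claim, the convex sequence
$x_1(0),x_2(0),\dots,x_1(n-1),x_2(n-1)$ does not decrease at its first step and
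does not increase at its last, so it is constant. As $x_2(0)\geq2x_1(0)$, it is
zero, contradicting Lemma~\ref{lem:convex}(b).

Hence $V_X\cap gV_X$ contains no root for $g=(s_1u)^{-1}c^{n-1}u$, and
$A_X\cap gA_Xg^{-1}=\{1\}$ by Proposition~\ref{prop:lift}. In particular, the edge
group of any visual splitting is weakly malnormal, and acylindrical hyperbolicity
follows as in the last paragraph of the proof of Theorem~A.
\end{proof}

\end{document}
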